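\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dt}{\partial_t}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Isometric immersions into $\s^n\times\R$ and $\h^n\times\R$]
{Isometric immersions into $\s^n\times\R$ and $\h^n\times\R$:\\
a short proof of Daniel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Daniel's existence and
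uniqueness theorem for hypersurfaces of $\s^n\times\R$ and
$\h^n\times\R$. The compatibility equations yield a flat connection on
the sum of the tangent bundle and the normal line. Read in a parallel
trivialization of this bundle, the vertical vector is the component of
the immersion in $\s^n$ or $\h^n$.
\end{abstract}

\maketitle

\section{Introduction}

By Bonnet's theorem, a simply connected hypersurface of a space form can
be recovered from its metric and its shape operator $\rmS$, and these
are subject only to the Gauss and Codazzi equations. Daniel
(\cite{daniel}) found the corresponding statement for $\M^n\times\R$,
where $\M^n=\s^n$ or $\h^n$ has curvature $\kappa=1$ or $-1$. Here one
must also prescribe the tangential part $T$ and the normal component
$\nu$ of the vertical unit vector $\dt$. If $\nabla$ and $\rmR$ are the
Levi-Civita connection and the curvature tensor of the hypersurface, the
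Gauss and Codazzi equations read
\begin{equation}\label{gauss}
\begin{split}
\rmR(X,Y)Z={}&\langle\rmS X,Z\rangle\rmS Y-\langle\rmS Y,Z\rangle\rmS X\\
&+\kappa\big(\langle X,Z\rangle Y-\langle Y,Z\rangle X
-\langle X,T\rangle\langle Z,T\rangle Y
+\langle Y,T\rangle\langle Z,T\rangle X\\
&\qquad-\langle Y,T\rangle\langle X,Z\rangle T
+\langle X,T\rangle\langle Y,Z\rangle T\big),
\end{split}
\end{equation}
\begin{equation}\label{codazzi}
\nabla_X\rmS Y-\nabla_Y\rmS X-\rmS[X,Y]
=\kappa\nu\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big).
\end{equation}
Since $\dt$ is a parallel unit field, one also has
\begin{equation}\label{vertical}
\|T\|^2+\nu^2=1,\qquad\nabla_XT=\nu\rmS X,\qquad
\rmd\nu(X)=-\langle\rmS X,T\rangle.
\end{equation}
We call \eqref{gauss}--\eqref{vertical} the \emph{compatibility
equations}. The purpose of this note is to give a simpler proof of the
following result, which is theorem 3.3 of \cite{daniel}.

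\begin{thmintro}[theorem \ref{main}]
On a simply connected Riemannian $n$-manifold, every solution
$(\rmS,T,\nu)$ of the compatibility equations, with $\rmS$ symmetric, is
induced by an isometric immersion into $\M^n\times\R$. Two such
immersions differ by an isometry of $\M^n\times\R$ that preserves the
orientation of each factor.
\end{thmintro}

Daniel's proof, modelled on that of Tenenblat (\cite{tenenblat}), applies
the Frobenius theorem to moving frames of size $n+2$ and then continues
the local solution along paths. Later proofs cover more general products.
Lira, Tojeiro and Vit\'orio (\cite{ltv}) enlarge the normal bundle, check
the Gauss, Codazzi and Ricci equations of a flat ambient space, apply the
fundamental theorem of submanifolds, and then show that the image lies in
the product. Kowalczyk (\cite{kow09,kow11}; see also \cite{lawnroth}),
using a technique from affine geometry (\cite{dillen,dnv}), puts a flat
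connection on the enlarged bundle, extends the product structure to a
parallel endomorphism, and builds the immersion from parallel frames of
its eigenbundles. The result can also be derived from the general
integrability theorems of Eschenburg and Tribuzy (\cite{et}) and of
Piccione and Tausk (\cite{pt}).

Our proof is closest to Kowalczyk's, but it does not enlarge the bundle.
The extra normal in these arguments represents the position vector of
$\M^n$. We let \emph{the vertical vector play the role of the position
vector}. This is possible because replacing $\dt$ by $x$ identifies every
tangent space $\rmT_{(x,t)}(\M^n\times\R)$ with the vector space
$\R^{n+1}$ containing $\M^n$. We therefore work only on the bundle
$\rmT\cV\oplus\R N$, of rank $n+1$, over the given manifold $\cV$. It
carries a connection whose flatness takes two lines to check. If $\Phi$
is a parallel trivialization and $T=\operatorname{grad}h$, the immersion
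is
$$f=\big(\Phi(T+\nu N),\,h\big).$$
There is no Ricci equation to verify and no flat bundle to split, and $f$
takes its values in $\M^n\times\R$ by construction. A single identity
gives both the shape operator and the uniqueness. The only analytic tools
are linear ordinary differential equations and the existence of
primitives of closed $1$-forms.

Apart from this use of the vertical vector, which we have not seen in
earlier proofs, the ingredients are known. The idea of trivializing a flat
bundle is classical. The connection $\bar\nabla$ below, and the search
for a parallel bundle isomorphism extending $\rmd f$, are as in
\cite{et,pt}; the section $T+\nu N$ is used for instance in \cite{rv}.
Our flat connection is modelled on the Gauss formula of the quadric
$\M^n$, like the one in \cite{kow09}. No result of these papers is used.

\section{Preliminaries}

\subsubsection*{Notations.}
All objects are smooth, and simply connected manifolds are connected. The
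letters $X,Y,Z$ denote vector fields on $\cV$. As in \cite{daniel}, the
curvature of a connection $D$ is
$$\rmR^D(X,Y)=D_YD_X-D_XD_Y+D_{[X,Y]}.$$
If $D$ preserves a symmetric bilinear form, then $\rmR^D(X,Y)$ is
skew-symmetric for that form.

\subsection{Flat connections}\label{flatsection}

We use the following standard fact (\cite{kn}, chapter II, section 9):
\emph{if $\rmR^D=0$ and the base is simply connected, then every vector
of a fibre extends to a unique parallel section.} To recall the reason,
let $\gamma(s,u)$ be a homotopy with fixed endpoints, and let
$\sigma(s,u)$ be the parallel transport of the vector along
$u\mapsto\gamma(s,u)$. Then $D_uD_s\sigma=D_sD_u\sigma=0$, and
$D_s\sigma$ vanishes at $u=0$, hence at $u=1$. So the transported vector
depends only on the endpoint.

A map $\Phi$ from the bundle to a fixed vector space, linear on the
fibres, is called \emph{parallel} if $\rmd(\Phi a)(X)=\Phi(D_Xa)$ for all
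sections $a$. Extending a basis to parallel sections, we see that a linear
map on one fibre extends to a unique parallel $\Phi$. If $D$ preserves a
bilinear form and $\Phi$ is an isometry on one fibre, then it is an
isometry on all of them.

\subsection{The tangent spaces of $\M^n\times\R$}\label{model}

Let $\E$ be $\R^{n+1}$ with the form
$x\cdot y=\kappa x^0y^0+x^1y^1+\dots+x^ny^n$. Then $\M^n$ is the quadric
$x\cdot x=\kappa$ (its sheet $x^0>0$ if $\kappa=-1$), and
$\rmT_x\M^n=x^\perp$. At each point $(x,t)$ we have the isomorphism
$$j:\rmT_{(x,t)}(\M^n\times\R)\to\E,\qquad j(v+s\dt)=v+sx
\quad(v\in x^\perp,\ s\in\R).$$
We give $\M^n\times\R$ the product orientation and orient $\E$ so that
$j$ preserves orientation.

Let $\tilde\nabla$ be the Levi-Civita connection of $\M^n\times\R$, and
let $A$ be a vector field orthogonal to $\dt$ along a map
$f=(\varphi,h):\cV\to\M^n\times\R$. The part of $\rmd(jA)(X)$ tangent to
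$\M^n$ is $j\tilde\nabla_XA$, and its normal part is found by
differentiating $jA\cdot\varphi=0$. As $j\dt=\varphi$, this gives
\begin{equation}\label{quadric}
\rmd(jA)(X)=j\big(\tilde\nabla_XA-\kappa\langle\rmd f(X),A\rangle\dt\big).
\end{equation}

\section{Isometric immersions into $\s^n\times\R$ and $\h^n\times\R$}

Throughout this section, $\cV$ is a simply connected Riemannian manifold
of dimension $n\geqslant1$. It carries a field of symmetric operators
$\rmS$, a vector field $T$ and a function $\nu$ satisfying the
compatibility equations. We fix an orientation of $\cV$. The normal $N_f$
associated to an immersion $f:\cV\to\M^n\times\R$ is the unit normal that
completes the image of a direct basis to a direct basis.

\subsection{The compatibility equations}

Let $\cW=\rmT\cV\oplus\R N$ be the oriented orthogonal sum of $\rmT\cV$
and a trivial line bundle with unit section $N$. The formulas
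\begin{equation}\label{weingarten}
\bar\nabla_XZ=\nabla_XZ+\langle\rmS X,Z\rangle N,\qquad
\bar\nabla_XN=-\rmS X
\end{equation}
define a metric connection on $\cW$; let $\bar\rmR$ be its curvature.
Since $\rmS$ is symmetric,
\begin{equation}\label{torsion}
\bar\nabla_XY-\bar\nabla_YX=[X,Y].
\end{equation}
We set $\xi=T+\nu N$, a unit section. We call $a\in\cW$ \emph{horizontal}
if $a\perp\xi$, and in general we write $a'=a-\langle a,\xi\rangle\xi$
for the horizontal part of $a$.

\begin{lemma}\label{compat}
We have $\bar\nabla\xi=0$ and, for all $a\in\cW$,
\begin{equation}\label{curvature}
\bar\rmR(X,Y)a=\kappa\big(\langle X',a\rangle Y'-\langle Y',a\rangle X'\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{vertical},
$\bar\nabla_X\xi=(\nabla_XT-\nu\rmS X)
+(\rmd\nu(X)+\langle\rmS X,T\rangle)N=0$.
Expanding the definitions, we find
\begin{align*}
\bar\rmR(X,Y)Z={}&\rmR(X,Y)Z-\langle\rmS X,Z\rangle\rmS Y
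+\langle\rmS Y,Z\rangle\rmS X\\
&-\langle\nabla_X\rmS Y-\nabla_Y\rmS X-\rmS[X,Y],Z\rangle N,\\
\langle X',Z\rangle Y'-\langle Y',Z\rangle X'={}&
\langle X,Z\rangle Y-\langle Y,Z\rangle X\\
&-\langle X,T\rangle\langle Z,T\rangle Y
+\langle Y,T\rangle\langle Z,T\rangle X\\
&-\big(\langle Y,T\rangle\langle X,Z\rangle
-\langle X,T\rangle\langle Y,Z\rangle\big)(T+\nu N).
\end{align*}
So for $a=Z$ the tangential part of \eqref{curvature} is \eqref{gauss}
and its normal part is \eqref{codazzi}. Both sides of \eqref{curvature}
are skew-symmetric operators applied to $a$. As they agree on the
hyperplane $\rmT\cV$, they agree on $\cW$.
\end{proof}

In particular $\bar\nabla_X(a')=(\bar\nabla_Xa)'$ for every section $a$.

\subsection{Existence and uniqueness of the immersion}

\begin{thm}[Daniel]\label{main}
Under the above hypotheses, there is an isometric immersion
$f:\cV\to\M^n\times\R$ whose shape operator with respect to $N_f$ is
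$\rmd f\circ\rmS\circ\rmd f^{-1}$ and which satisfies
\begin{equation}\label{split}
\dt=\rmd f(T)+\nu N_f.
\end{equation}
It is unique up to an isometry of $\M^n\times\R$ preserving the
orientations of $\M^n$ and of $\R$.
\end{thm}

Guided by \eqref{quadric}, we define a second connection $D$ and a
bilinear form $q$ on $\cW$ by
\begin{gather*}
D_X\xi=X',\qquad
D_Xa=\bar\nabla_Xa-\kappa\langle X,a\rangle\xi
\quad\text{for $a$ horizontal},\\
q(a,b)=\langle a',b'\rangle+\kappa\langle a,\xi\rangle\langle b,\xi\rangle.
\end{gather*}
Let $F$ be a linear map from a fibre of $\cW$ to a tangent space of
$\M^n\times\R$, with $F\xi=\dt$. Then $F$ is an isometry of the
Riemannian metrics if and only if $jF$ is an isometry from $q$ to $\E$:
both conditions say that $F$ maps $\xi^\perp$ isometrically onto
$\dt^\perp$.

\begin{lemma}\label{flat}
The connection $D$ preserves $q$ and is flat.
\end{lemma}

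\begin{proof}
On pairs of horizontal sections, $D$ preserves $q$ because $\bar\nabla$
is metric. Moreover $q(D_X\xi,\xi)=0$ and, for $a$ horizontal,
$q(D_Xa,\xi)=-\langle X,a\rangle=-q(a,D_X\xi)$. Hence $Dq=0$.

For $a$ horizontal, \eqref{torsion} and \eqref{curvature} give
respectively
\begin{align*}
\rmR^D(X,Y)\xi&=\big(\bar\nabla_YX-\bar\nabla_XY+[X,Y]\big)'
-\kappa\big(\langle Y,X'\rangle-\langle X,Y'\rangle\big)\xi=0,\\
\big(\rmR^D(X,Y)a\big)'&=\bar\rmR(X,Y)a-\kappa\langle X,a\rangle Y'
+\kappa\langle Y,a\rangle X'=0.
\end{align*}
The remaining component vanishes by skew-symmetry:
$q(\rmR^D(X,Y)a,\xi)=-q(a,\rmR^D(X,Y)\xi)=0$.
\end{proof}

Now let $f=(\varphi,h)$ be any isometric immersion satisfying
\eqref{split}. We set
$$F(Z+\lambda N)=\rmd f(Z)+\lambda N_f,\qquad\Phi_f=jF:\cW\to\E.$$
On each fibre, $F$ is an orientation-preserving isometry with $F\xi=\dt$.
Thus $\Phi_f$ is an orientation-preserving isometry from $q$ to $\E$, and
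\begin{equation}\label{recover}
\varphi=\Phi_f\xi,\qquad
\rmd h(X)=\langle FX,F\xi\rangle=\langle X,T\rangle.
\end{equation}

\begin{prop}\label{dictionary}
The shape operator of $f$ is $\rmd f\circ\rmS\circ\rmd f^{-1}$ if and
only if $\Phi_f$ is parallel for $D$.
\end{prop}

\begin{proof}
For every section $a$ of $\cW$ we have
$$\rmd(\Phi_fa)(X)-\Phi_f(D_Xa)
=j\big(\tilde\nabla_X(Fa)-F\bar\nabla_Xa\big).$$
Indeed, both sides are tensorial in $a$. For $a=\xi$ both vanish, since
$\rmd\varphi(X)=\Phi_fX'$ and since $\dt$ and $\xi$ are parallel for
$\tilde\nabla$ and $\bar\nabla$. For $a$ horizontal the identity is
\eqref{quadric} with $A=Fa$.

So $\Phi_f$ is parallel if and only if
$\tilde\nabla_X(Fa)=F\bar\nabla_Xa$ for $a=Z$ and $a=N$. By
\eqref{weingarten}, these are exactly the Gauss and Weingarten formulas
for an isometric immersion with shape operator
$\rmd f\circ\rmS\circ\rmd f^{-1}$.
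\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
\emph{Existence.} Fix $y_0\in\cV$. Choose an orientation-preserving
isometry $F_0$ from $\cW_{y_0}$ to some tangent space of $\M^n\times\R$,
with $F_0\xi=\dt$. By lemma \ref{flat} and section \ref{flatsection},
$jF_0$ extends to a parallel map $\Phi:\cW\to\E$. On every fibre it is an
isometry from $q$ to $\E$, and it preserves orientation by continuity.

The map $\varphi=\Phi\xi$ satisfies $\varphi\cdot\varphi=\kappa$ and
$\varphi(y_0)\in\M^n$, so it takes its values in $\M^n$. Since
$\nabla T=\nu\rmS$ is symmetric, the form $\langle T,\cdot\rangle$ is
closed; let $h$ be a primitive. For $f=(\varphi,h)$ we get
$$j\,\rmd f(X)=\rmd\varphi(X)+\rmd h(X)\varphi
=\Phi(D_X\xi)+\langle X,\xi\rangle\Phi\xi=\Phi X.$$
Thus $F=j^{-1}\Phi$, with $j$ taken along $f$, extends $\rmd f$. It sends
$\xi$ to $\dt$, so it is an orientation-preserving isometry of the
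Riemannian metrics. It follows that $f$ is an isometric immersion, that
$N_f=FN$, and that \eqref{split} holds. Finally $\Phi_f=\Phi$ is
parallel, so $f$ has the required shape operator by proposition
\ref{dictionary}.

\emph{Uniqueness.} Let $f_1$ and $f_2$ be two solutions. By proposition
\ref{dictionary}, $\Phi_{f_1}$ and $\Phi_{f_2}$ are parallel. Let $L$ be
the orientation-preserving linear isometry of $\E$ such that
$\Phi_{f_2}=L\Phi_{f_1}$ at $y_0$; this equality then holds everywhere.
By \eqref{recover}, $\varphi_2=L\varphi_1$ and $h_2=h_1+c$ for a constant
$c$. As $L$ maps $\varphi_1(y_0)$ into $\M^n$, it preserves $\M^n$. It
also preserves the orientation of $\M^n$, because a basis
$(v_1,\dots,v_n)$ of $\rmT_x\M^n$ is direct exactly when
$(v_1,\dots,v_n,x)$ is direct in $\E$. Hence $(x,t)\mapsto(Lx,t+c)$ is
the required isometry.
\end{proof}

\begin{rem}
The compatibility equations are also necessary. For a hypersurface of
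$\M^n\times\R$, the bundle $(\cW,\bar\nabla)$ is the pull-back of the
ambient tangent bundle, $\xi$ is $\dt$, and \eqref{curvature} is the
curvature tensor of the product. The computation of lemma \ref{compat},
read backwards, gives \eqref{gauss}--\eqref{vertical}.
\end{rem}

\begin{rem}
The map $j$ is $e^{-t}$ times the differential of the polar coordinates
$(x,t)\mapsto e^tx$. For $\s^n\times\R$ these coordinates are conformal.
Accordingly, $q$ is then the original metric of $\cW$, and $D$ is given
on all sections by
$D_Xa=\bar\nabla_Xa+\langle a,\xi\rangle X-\langle a,X\rangle\xi$.
\end{rem}

\end{document}
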